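\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\scrI{{\mathcal I}}
\def\PSL{\operatorname{PSL}}
\def\Dom{\operatorname{Dom}}
\def\Area{\operatorname{Area}}
\def\mult{\operatorname{mult}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\half{\tfrac12}

\begin{document}

\title[A short proof of the trace formula]{A short proof of the trace formula\\
for a delta potential on a hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Uebersch\"ar's trace formula for a delta potential on a
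hyperbolic surface of finite area with at most one cusp. The Schwarz lemma
replaces all growth estimates for the relative zeta function, and resonances play
no part. The proof treats every coupling constant directly and applies whenever
the lowest perturbed eigenvalue lies inside the strip of analyticity of the test
function. Two constants in the original statement are corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Selberg's trace formula \cite{Se} describes the spectrum of a hyperbolic surface
through its closed geodesics. A delta potential at a point $z_0$ changes the
spectrum, and the change is described by the geodesic loops based at $z_0$.
Colin de Verdi\`ere \cite{CdV} constructed the perturbed operators and studied
their spectra, and Hillairet \cite{Hi} found a semiclassical trace formula in
dimension three. The exact formula for hyperbolic surfaces with at most one cusp
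is due to Uebersch\"ar \cite{U1}, who returned to the two cases in \cite{U2,U3}.
For flat tori see \cite{RU}.

The proof in \cite{U1} integrates a test function $h$ against the logarithmic
derivative of a meromorphic function $S$ around a long rectangle. The difficulty
is to show that the two short sides contribute nothing in the limit. They are
placed at special heights $T$, in gaps between eigenvalues and resonances. There
$S$ is shown to be $O(T^5)$ in the compact case and $O(\e^{CT^2\log T})$ in the
presence of a cusp, the latter by means of bounds for Eisenstein series and the
product formula for the scattering coefficient. An auxiliary test function then
turns these bounds into control of $\log|S|$. With a cusp, the coupling constant
is first taken to be generic. The later versions also rest on growth estimates at
special heights.

We keep the rectangle and need none of these estimates. In the spectral variable,
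$S$ maps a quadrant into the upper half-plane. This bounds $\arg S$, as was
noticed in \cite[\S7]{U1}. By the Schwarz lemma it also gives $|S'/S|\le 2/v$ at
distance $v$ from the real axis. On the short sides we write
$h=h(T)+(h-h(T))$. The constant part sees only $\arg S$, and the other part
vanishes to first order where $2/v$ blows up. This disposes of the short sides at
every height at which they are defined, with or without a cusp.

The remaining ideas are classical. The boundary value of $\pi^{-1}\arg S$ is
Krein's spectral shift function \cite{Kr}, which has been used for delta
potentials on compact manifolds in \cite{AHK}, and \eqref{count} below is a form
of the Birman--Krein relation \cite{BK}. We use no result from that theory. Our
count of multiplicities is the Aronszajn--Donoghue argument for rank one
perturbations \cite{Do}, and Lemma \ref{phase} is the Maass--Selberg argument.
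The definition of $S$, the expansion of its logarithm and the construction of the
perturbed Eisenstein series follow \cite{U1,U3}. All of this is proved below. We
quote only the standard facts about the unperturbed Laplacian listed in
section 2.1.

\subsection{Notation}
Let $\HH$ be the upper half-plane, with distance $d$ and Laplacian
$\Delta=y^2(\partial_x^2+\partial_y^2)$. Let $\Gamma\subset\PSL(2,\RR)$ be a
discrete group such that $X=\Gamma\backslash\HH$ has finite area and at most one
cusp. Fix $z_0\in\HH$, let $\scrI$ be its stabiliser in $\Gamma$, and put
$m=|\scrI|$ and $l_\gamma=d(z_0,\gamma z_0)$. Throughout,
\[
s=\half+\i\rho,\qquad \lambda=s(1-s)=\tfrac14+\rho^2 .
\]
We write $2\pi\psi$ for the digamma function and $\gamma_0$ for Euler's constant.
The free Green's function at distance $l>0$ is
\begin{equation}\label{free}
G_s(l)=-\frac{1}{2\sqrt2\,\pi}\int_l^\infty
\frac{\e^{-\i\rho t}\,dt}{\sqrt{\cosh t-\cosh l}},\qquad \Re s>0 .
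\end{equation}

Let $\beta\in(\RR\setminus\{0\})\cup\{\infty\}$. The perturbed operator
$\Delta_\beta$ is the Laplacian on $X\setminus\{z_0\}$ with the boundary condition
\begin{equation}\label{bc}
f(z)=c\left\{\frac{m}{2\pi}\Big(\log\frac{d(z,z_0)}2+\gamma_0\Big)
-\beta^{-1}\right\}+o(1),\qquad z\to z_0,
\end{equation}
for some $c\in\CC$; the precise domain is given in section 2.2. It is the operator
$\Delta_{\alpha,z_0}$ of \cite{U1}, with $\beta$ the renormalised coupling
constant used there: $\beta^{-1}-\alpha^{-1}$ is a real constant depending only on
$\Gamma$ and $z_0$. (The omitted value $\beta=0$ gives $\Delta$ itself.) The
\emph{relative zeta function} is defined for $\Re s>1$ by
\begin{equation}\label{Sdef}
S(s)=P(s)-D(s),\qquad P(s)=\beta^{-1}+m\psi(s),\qquad
D(s)=-\sum_{\gamma\in\Gamma\setminus\scrI}G_s(l_\gamma).
\end{equation}
We shall see that $S$ continues meromorphically to $\CC$, that it has exactly one
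zero $\half+\sigma_*$ in $(1,\infty)$, and that $\tfrac14-\sigma_*^2$ is the
lowest eigenvalue of $-\Delta_\beta$.

We list all $L^2$-eigenvalues of $-\Delta$ and $-\Delta_\beta$, with multiplicity,
as $\tfrac14+\rho_j^2$ and $\tfrac14+(\rho_j^\beta)^2$, where $\rho_j$ and
$\rho_j^\beta$ lie in $\Lambda=[0,\infty)\cup(-\i)(0,\infty)$. Let $N(T)$ and
$N_\beta(T)$ count those with $\Re\rho_j<T$ and $\Re\rho_j^\beta<T$.

For $\delta>0$, let $H_{\sigma,\delta}$ consist of the even functions $h$ which
are analytic in $|\Im\rho|\le\sigma$ and satisfy
$h(\rho)\ll(1+|\Re\rho|)^{-2-\delta}$ there. Suppose $\sigma>\sigma_*$, and fix
any $\nu\in[0,\sigma)$ with $P(\half+\nu)>0$; for instance $\nu=\sigma_*$ will do.
For $h\in H_{\sigma,\delta}$ put
\[
g_k(t)=\frac1{2\pi\i k}\int_{-\i\nu-\infty}^{-\i\nu+\infty}
\frac{h'(\rho)\,\e^{-\i\rho t}}{(\beta^{-1}+m\psi(\half+\i\rho))^k}\,d\rho .
\]
The identity term and the sum over diffractive orbits are
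\begin{align*}
I(h)&=\frac1{2\pi}\int_{-\i\nu-\infty}^{-\i\nu+\infty}h(\rho)\,
\frac{m\psi'(\half+\i\rho)}{\beta^{-1}+m\psi(\half+\i\rho)}\,d\rho,\\
J(h)&=\sum_{k=1}^\infty\frac1{(2\sqrt2\,\pi)^{k}}
\sum_{\gamma_1,\dots,\gamma_k\in\Gamma\setminus\scrI}
\int_{l_{\gamma_1}}^\infty\!\!\cdots\!\int_{l_{\gamma_k}}^\infty
\frac{g_k(t_1+\dots+t_k)\,dt_1\cdots dt_k}
{\prod_{n=1}^k\sqrt{\cosh t_n-\cosh l_{\gamma_n}}}.
\end{align*}

\subsection{The compact case}

\begin{thm}\label{thm1}
Let $X$ be compact, $\sigma>\sigma_*$, $\delta>0$ and $h\in H_{\sigma,\delta}$.
Then
\[
\sum_jh(\rho_j^\beta)-\sum_jh(\rho_j)=I(h)+J(h),
\]
and all sums and integrals converge absolutely.
\end{thm}

The conditions imposed on $\sigma$ in \cite[\S4]{U1} include $\sigma>\sigma_*$, so
every test function admitted there is covered. For $\sigma<\sigma_*$ the left-hand
side is not defined.

\subsection{The noncompact case}
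Place the cusp at $\infty$ with width one. Let $E(z,s)$ be the Eisenstein series,
$\varphi(s)$ the scattering coefficient and $G^\Gamma_s$ the automorphic Green's
function.

\begin{thm}\label{thm2}
Let $X$ have one cusp, and define meromorphic functions of $s$ by
\[
E^\beta(z,s)=E(z,s)-\frac{E(z_0,s)}{S(s)}\,G^\Gamma_s(z,z_0),\qquad
\varphi_\beta(s)=\varphi(s)\,\frac{S(1-s)}{S(s)} .
\]
Then $E^\beta(\cdot,s)$ satisfies \eqref{bc} and $(\Delta_\beta+\lambda)E^\beta=0$,
and
\begin{gather}
E^\beta(x+\i y,s)=y^s+\varphi_\beta(s)y^{1-s}+O(\e^{-2\pi y}),\qquad y\to\infty,
\label{asym}\\
E^\beta(z,s)=\varphi_\beta(s)E^\beta(z,1-s).\label{feq}
\end{gather}
For nonreal $s$ with $\Re s>\half$ it is the only solution of the form
$y^s+O(|y^{1-s}|)$ in the cusp.
\end{thm}

\begin{thm}\label{thm3}
Let $X$ have one cusp, and let $\sigma>\sigma_*$, $\delta>0$ and
$h\in H_{\sigma,\delta}$. Then
\[
\begin{split}
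\sum_jh(\rho_j^\beta)-\sum_jh(\rho_j)={}&I(h)+J(h)+\half\kappa\,h(0)\\
&+\frac1{4\pi}\int_{-\infty}^\infty h(\rho)
\left\{\frac{\varphi_\beta'}{\varphi_\beta}-\frac{\varphi'}{\varphi}\right\}
(\half+\i\rho)\,d\rho,
\end{split}
\]
and all sums and integrals converge absolutely. Here
\begin{equation}\label{kappa}
\kappa=\begin{cases}
\phantom{-}1&\text{if $S$ has a simple pole at $s=\half$,}\\
-1&\text{if $S$ has a simple zero at $s=\half$,}\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}
Equivalently, $\kappa=\half\{\varphi(\half)-\varphi_\beta(\half)\}$.
\end{thm}

\begin{remark}
These are Theorems 1--3 of \cite{U1}, with two corrections without which the
formulae do not hold.

(a) The transform $g_{\beta,k}$ of \cite{U1} is related to ours by
$g_k=(-\beta)^kg_{\beta,k}$. The coefficient printed there as $\beta^k$ should
therefore be $(-\beta/(2\sqrt2\,\pi))^k$. The constant in \eqref{free} is lost
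when that formula is substituted in \cite[\S4]{U1}. (In both cases the orbit sums
must omit the whole of $\scrI$.)

(b) In place of $\kappa$, \cite{U1} has a constant $\delta_\Gamma$ which is $0$ if
$\frac14$ is an eigenvalue of $-\Delta$ and $1$ if not. This is right when
$E(z_0,\half)\ne0$ and the eigenspace at $\frac14$ is either trivial or contains a
function not vanishing at $z_0$; see Remark \ref{rem}. It fails for
$\PSL(2,\ZZ)$, where $\delta_\Gamma=1$, while $\varphi(\half)=-1$ forces
$\kappa\le0$.
\end{remark}

Section 2 collects the classical input and defines $\Delta_\beta$. Section 3
derives the properties of $S$ from a rank one formula. Section 4 contains the
contour integration, for both types of surface, and completes the compact case.
Theorem \ref{thm2} is proved in section 5. In section 6 we show that the spectral
side converges in the presence of a cusp, which is all that is then left of
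Theorem \ref{thm3}.

\section{Green's functions and self-adjoint extensions}

\subsection{The unperturbed Laplacian}
The following facts can be found in \cite[Chapters 1, 5--7 and \S11.1]{Iw} and
\cite{He}; note that the Green's function in \cite{Iw} has the opposite sign. We
write $(\cdot,\cdot)$ for the inner product of $L^2(X)$.

\begin{enumerate}
\item[(A)] $\Delta$ is self-adjoint and nonpositive on
$\Dom\Delta=\{g\in L^2:\Delta g\in L^2\}$. Any $g$ with
$g,\Delta g\in L^2_{\rm loc}$ is continuous. For $\Re s>1$ the series $D(s)$ and
$G^\Gamma_s(z,w)=\sum_{\gamma\in\Gamma}G_s(d(z,\gamma w))$, $z\notin\Gamma w$,
converge absolutely, $G_s^\Gamma$ is the kernel of $(\Delta+\lambda)^{-1}$, and
$u_s=G^\Gamma_s(\cdot,z_0)$ lies in $L^2$. As $l\to0$,
\[
G_s(l)=\tfrac1{2\pi}(\log\tfrac l2+\gamma_0)+\psi(s)+o(1).
\]
\item[(B)] For fixed $s_0>1$, the difference $u_s-u_{s_0}$ is continuous on $X$,
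including at $z_0$, and continues meromorphically to all $s\in\CC$, locally
uniformly on $X$. If $X$ is compact then $u_s=u_{1-s}$.
\item[(C)] Suppose $X$ has a cusp. Then $E(z,s)$ and $\varphi(s)$ are meromorphic
in $s$ and regular on $\Re s=\half$, where $|\varphi|=1$. They satisfy
$(\Delta+\lambda)E=0$, $E(z,s)=\varphi(s)E(z,1-s)$,
$\varphi(s)\varphi(1-s)=1$ and
\begin{equation}\label{Gfe}
u_s(z)-u_{1-s}(z)=\frac{E(z,s)E(z_0,1-s)}{1-2s}.
\end{equation}
Fix $Y>1$ so large that $\{y\ge Y\}/\ZZ$ embeds in $X\setminus\{z_0\}$. In this
region $E(\cdot,s)$ and $u_s$ differ by $O(\e^{-2\pi y})$ from their zeroth Fourier
coefficients, which are $y^s+\varphi(s)y^{1-s}$ and $(1-2s)^{-1}E(z_0,s)y^{1-s}$.
\item[(D)] Weyl's law holds. That is, $N(T)$ is finite and
\[
N(T)-\frac1{4\pi}\int_{-T}^T\frac{\varphi'}{\varphi}(\half+\i\rho)\,d\rho
\sim\frac{\Area(X)}{4\pi}\,T^2 ,
\]
the integral being omitted if $X$ is compact.
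\end{enumerate}

\subsection{The perturbed operator}
On $(1,\infty)$ the function $D$ is positive and decreasing, by \eqref{free}, and
$P$ increases to $+\infty$. So we can fix $s_0>1$ with $S_0=S(s_0)>0$. Put
$\eta=s_0(1-s_0)<0$ and $u=u_{s_0}$. The function $u$ is real and negative. By (A),
for $\Re s>1$ and $z\to z_0$,
\begin{equation}\label{uasym}
u_s(z)=\frac m{2\pi}\Big(\log\frac{d(z,z_0)}2+\gamma_0\Big)+S(s)-\beta^{-1}+o(1).
\end{equation}
Hence
\begin{equation}\label{Sval}
S(s)=S_0+(u_s-u)(z_0).
\end{equation}
By (B) this continues $S$ meromorphically to $\CC$, and
$S(\bar s)=\overline{S(s)}$.

We say that $f$ \emph{satisfies the boundary condition} if
\begin{equation}\label{bc2}
f=g+cu,\qquad g,\Delta g\in L^2_{\rm loc},\qquad g(z_0)=-cS_0 .
\end{equation}
By \eqref{uasym} the last equation is \eqref{bc}. The decomposition is unique,
since $u$ is unbounded at $z_0$. We let $\Delta_\beta f$ be the Laplacian of $f$
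computed away from $z_0$, so that $(\Delta_\beta+\eta)f=(\Delta+\eta)g$. The domain
$\Dom\Delta_\beta$ consists of those $f$ for which $f,\Delta_\beta f\in L^2$, or
equivalently $g\in\Dom\Delta$.

Let $A=(\Delta+\eta)^{-1}$. By (A), $(Aw)(z_0)=(w,u)$ for $w\in L^2$. Thus the
equation $(\Delta_\beta+\eta)f=w$ has exactly one solution in $\Dom\Delta_\beta$,
given by $g=Aw$ and $c=-(w,u)/S_0$. In other words,
\begin{equation}\label{B}
B=(\Delta_\beta+\eta)^{-1}=A-S_0^{-1}(\cdot,u)\,u .
\end{equation}
As $B$ is bounded, symmetric and injective, $\Delta_\beta$ is self-adjoint.

\section{The relative zeta function}

Put $F(\rho)=S(\half+\i\rho)$ and $L=F'/F$. Then
\begin{equation}\label{sym}
F(-\bar\rho)=\overline{F(\rho)},\qquad L(-\bar\rho)=-\overline{L(\rho)} .
\end{equation}
Let $Q$ be the quadrant $\Re\rho>0$, $\Im\rho<0$. The map
$\rho\mapsto\xi=(\eta-\lambda)^{-1}$ takes $Q$ bijectively onto the half-plane
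$\Im\xi<0$.

\begin{lem}\label{rep}
The function $F$ is holomorphic in $Q$ and has positive imaginary part there.
Moreover, for $\rho\in Q$,
\begin{equation}\label{two}
F(\rho)=S_0+((\xi-A)^{-1}u,u),\qquad
\frac{S_0^2}{F(\rho)}=S_0-((\xi-B)^{-1}u,u).
\end{equation}
\end{lem}

\begin{proof}
For $\Re s>1$ the resolvent identity gives $u_s-u=\xi^{-1}Au_s$, that is
$u_s=\xi(\xi-A)^{-1}u$. By \eqref{Sval},
\[
F(\rho)-S_0=\xi^{-1}(Au_s)(z_0)=\xi^{-1}(u_s,u)=((\xi-A)^{-1}u,u).
\]
This extends to all of $Q$ by analytic continuation, and shows that
$\Im F=-\Im\xi\,\|(\xi-A)^{-1}u\|^2>0$. By \eqref{B} and the first identity,
$(\xi-B)(\xi-A)^{-1}u=S_0^{-1}F(\rho)u$. Applying $(\xi-B)^{-1}$ and pairing with
$u$ gives the second.
\end{proof}

The next lemma takes the place of all growth estimates for $S$.

\begin{lem}\label{schwarz}
If $0<v\le T$, then $|L(T-\i v)|\le2/v$.
\end{lem}

\begin{proof}
The open disc of radius $v$ about $\rho=T-\i v$ lies in $Q$. Since $\Im F>0$, the
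function $w\mapsto(F(w)-F(\rho))/(F(w)-\overline{F(\rho)})$ maps it into the unit
disc, and it vanishes at the centre. The Schwarz lemma gives
$|F'(\rho)|\le2\Im F(\rho)/v\le2|F(\rho)|/v$.
\end{proof}

Let $n(a)$ be the order of $F$ at $a$, positive at zeros and negative at poles.
Write $\mult(a)$ and $\mult_\beta(a)$ for the multiplicities, possibly zero, of
$\frac14+a^2$ as an eigenvalue of $-\Delta$ and $-\Delta_\beta$. Define $\kappa$ by
\eqref{kappa}, whether or not there is a cusp.

\begin{prop}\label{mult}
For $a\in\Lambda$,
\[
\mult_\beta(a)-\mult(a)=\begin{cases}n(a)&\text{if }a\ne0,\\
\half n(0)+\half\kappa&\text{if }a=0.\end{cases}
\]
\end{prop}

\begin{proof}
If $\frac14+a^2=\eta$, all terms vanish. Otherwise put
$\xi_0=(\eta-\frac14-a^2)^{-1}$. The two eigenspaces are $V_A=\ker(A-\xi_0)$ and
$V_B=\ker(B-\xi_0)$. Let $p_A$ and $p_B$ be the orthogonal projections of $u$ onto
them. Since $A=B$ on $u^\perp$, we have $V_A\cap u^\perp=V_B\cap u^\perp$. This
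space has codimension one in $V_A$ if $p_A\ne0$ and equals $V_A$ otherwise, and
likewise for $B$. Hence
\begin{equation}\label{ind}
\mult_\beta(a)-\mult(a)=\mathbf 1_{p_B\ne0}-\mathbf 1_{p_A\ne0}.
\end{equation}

Now let $\xi=\xi_0-\i\epsilon$ with $\epsilon\downarrow0$. The corresponding
$\rho\in Q$ tends to $a$, and $\epsilon\asymp|\rho-a|^k$, where $k=1$ if $a\neq0$
and $k=2$ if $a=0$. By \eqref{two}, the spectral theorem and dominated convergence,
\[
-\i\epsilon F(\rho)\to\|p_A\|^2,\qquad \i\epsilon S_0^2/F(\rho)\to\|p_B\|^2 .
\]
Therefore $|n(a)|\le k$; further, $p_A\ne0$ exactly when $n(a)=-k$, and $p_B\ne0$
exactly when $n(a)=k$. Insert this in \eqref{ind}.
\end{proof}

\begin{lem}\label{right}
For $\Re s>0$ we have $\Re P(s)\ge P(\Re s)$ and $|P'(s)|\le P'(\Re s)$. For
$\Re s>1$ we have $|D(s)|\le D(\Re s)$, and hence $\Re S(s)\ge S(\Re s)$. On
$(1,\infty)$ the function $S$ increases strictly from $-\infty$ to $+\infty$. If
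$\half+\sigma_*$ is its zero, then $\frac14-\sigma_*^2$ is the only negative
eigenvalue of $-\Delta_\beta$.
\end{lem}

\begin{proof}
The inequalities follow term by term from \eqref{free} and the series
$2\pi\psi(s)=-\gamma_0+\sum_{n\ge0}\{(n+1)^{-1}-(n+s)^{-1}\}$. We saw in section
2.2 that $S$ increases to $+\infty$. Since $u<0$ is not orthogonal to the
constants, $p_A\neq0$ at the eigenvalue $0$ in the preceding proof, so $S$ has a
pole at $s=1$. The last assertion follows from Proposition \ref{mult}.
\end{proof}

\section{The trace formula for compact surfaces}

Until the last paragraph of this section, $X$ may have a cusp. Put
\[
\theta(s)=S(1-s)/S(s).
\]
On $\Re s=\half$ this function has modulus one, so it has no zeros or poles there.
We begin with a truncated formula, which requires no decay of $h$.

\begin{prop}\label{trunc}
Let $\tau>\sigma_*$, and let $h$ be even and analytic in $|\Im\rho|\le\tau$. If
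$T\ge\tau$ is not a zero or pole of $F$, then
\[
\begin{split}
\sum_{\Re\rho_j^\beta<T}h(\rho_j^\beta)-\sum_{\Re\rho_j<T}h(\rho_j)
={}&\frac1{2\pi\i}\int_{-T-\i\tau}^{T-\i\tau}hL\,d\rho+\half\kappa\,h(0)\\
&+\frac1{4\pi}\int_{-T}^Th(\rho)\frac{\theta'}{\theta}(\half+\i\rho)\,d\rho+R(T),
\end{split}
\]
where
\begin{equation}\label{R}
|R(T)|\le|h(T)|+\frac{2\tau}\pi\max_{|v|\le\tau}|h'(T+\i v)| .
\end{equation}
\end{prop}

\begin{proof}
Integrate $hL/(2\pi\i)$ anticlockwise around the rectangle $|\Re\rho|\le T$,
$-\tau\le\Im\rho\le0$. By Lemmas \ref{rep} and \ref{right} and by \eqref{sym}, the
zeros and poles of $F$ in the rectangle lie on $(-T,T)$ or on $(-\i)(0,\tau)$. On
the top side we take the principal value, so that the poles of $L$ there, which
are simple, count with weight $\half$. Since $n(-a)=n(a)$ for real $a$, the
residues add up to
\[
\half n(0)h(0)+\sum_{a\in\Lambda\setminus\{0\},\ \Re a<T}n(a)h(a).
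\]
By Proposition \ref{mult} this is the difference of the two spectral sums, minus
$\half\kappa h(0)$.

The bottom side gives the first integral in the statement. We have
$L(\rho)+L(-\rho)=-\i(\theta'/\theta)(\half+\i\rho)$ and $h$ is even, so the top
side gives
\[
-\frac1{2\pi\i}\,\mathrm{p.v.}\!\int_{-T}^ThL\,d\rho
=\frac1{4\pi}\int_{-T}^Th(\rho)\frac{\theta'}{\theta}(\half+\i\rho)\,d\rho .
\]
By \eqref{sym}, the two vertical sides together give
\[
R(T)=\frac1{2\pi}\int_0^\tau
\left\{h(T-\i v)L(T-\i v)+h(T+\i v)\overline{L(T-\i v)}\right\}dv .
\]
If we replace $h(T\pm\i v)$ by $h(T)$, this becomes
\[
\frac{h(T)}\pi\int_0^\tau\Re L(T-\i v)\,dv
=\frac{h(T)}\pi\{\arg F(T)-\arg F(T-\i\tau)\},
\]
which is at most $|h(T)|$ in modulus because $0\le\arg F\le\pi$ on the segment.
With $M$ the maximum in \eqref{R}, we have $|h(T\pm\i v)-h(T)|\le Mv$. By Lemma
\ref{schwarz} the replacement therefore costs at most
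\[
\frac1{2\pi}\int_0^\tau2Mv\cdot\frac2v\,dv=\frac{2\tau}\pi M. \qedhere
\]
\end{proof}

\begin{cor}\label{weyl}
As $T\to\infty$,
\begin{equation}\label{count}
N_\beta(T)-N(T)=\frac1{4\pi}\int_{-T}^T\frac{\theta'}{\theta}(\half+\i\rho)\,d\rho+O(1).
\end{equation}
\end{cor}

\begin{proof}
Take $h=1$. Then $|R(T)|\le1$. The integral along the bottom side is bounded, since
$|F|$ has the same value at its two ends and $\Re F>0$ on it by Lemma \ref{right}.
The discrete set of excluded values of $T$ is covered by left continuity.
\end{proof}

It remains to evaluate the integral along the bottom side. Let
$h\in H_{\sigma,\delta}$, and choose $\tau$ with $\max(\sigma_*,\nu)<\tau<\sigma$.
Cauchy's estimate gives $h'(\rho)\ll(1+|\Re\rho|)^{-2-\delta}$ for
$|\Im\rho|\le\tau$. In particular $R(T)\to0$ as $T\to\infty$.

\begin{prop}\label{geom}
The expressions $I(h)$ and $J(h)$ converge absolutely, and
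\[
\lim_{T\to\infty}\frac1{2\pi\i}\int_{-T-\i\tau}^{T-\i\tau}hL\,d\rho=I(h)+J(h).
\]
\end{prop}

\begin{proof}
Write $S=P\cdot(1-q)$ with $q=D/P$. Since $S(\half+\tau)>0$, Lemma \ref{right}
shows that on the line $\Im\rho=-\tau$
\[
|q(s)|\le q_0=D(\half+\tau)/P(\half+\tau)<1,
\]
and that $P'/P$ is bounded there. Thus $\log(1-q)=-\sum_{k\ge1}q^k/k$ is bounded
and converges uniformly on this line. After an integration by parts the limit
equals
\[
\frac1{2\pi}\int_{\Im\rho=-\tau}h(\rho)\frac{P'(s)}{P(s)}\,d\rho
+\sum_{k=1}^\infty\frac1{2\pi\i k}\int_{\Im\rho=-\tau}
h'(\rho)\frac{D(s)^k}{P(s)^k}\,d\rho .
\]
Insert \eqref{Sdef} and \eqref{free} for each of the $k$ factors $D(s)$. If every
integrand is replaced by its modulus, the resulting series is at most
$\sum_kq_0^k(2\pi k)^{-1}\int|h'|\,|d\rho|<\infty$. So we may integrate over $\rho$
first, and we obtain $I(h)+J(h)$ with $\tau$ in place of $\nu$. Finally, in the
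strip $-\tau\le\Im\rho\le-\nu$ we have $|P|\ge P(\half+\nu)>0$, $P'$ is bounded,
and $|\e^{-\i\rho t}|\le1$ for $t\ge0$. The contours in $I(h)$ and in $g_k(t)$ can
therefore be moved to $\Im\rho=-\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $X$ is compact, then $F$ is even by (B) and \eqref{Sval}. Hence $\theta=1$ and
$\kappa=0$. Corollary \ref{weyl} and (D) give $N_\beta(T)=N(T)+O(1)\ll T^2$, so
both spectral sums converge absolutely. Let $T\to\infty$ in Proposition
\ref{trunc} and apply Proposition \ref{geom}.
\end{proof}

\section{Perturbed Eisenstein series}

From now on $X$ has one cusp. Evaluating \eqref{Gfe} at $z_0$ and using
\eqref{Sval}, we find
\begin{equation}\label{Sfe}
S(s)-S(1-s)=\frac{E(z_0,s)E(z_0,1-s)}{1-2s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $c=-E(z_0,s)/S(s)$. Then $E^\beta=g+cu$ with $g=E(\cdot,s)+c(u_s-u)$. The
distributional identity $(\Delta+\lambda)(u_s-u)=(\eta-\lambda)u$ persists under
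continuation in $s$. It shows that $\Delta g\in L^2_{\rm loc}$ and that
$(\Delta+\lambda)E^\beta=0$ away from $z_0$. By \eqref{Sval},
\[
g(z_0)=E(z_0,s)+c\{S(s)-S_0\}=-cS_0,
\]
so \eqref{bc2} holds. By (C) and \eqref{Sfe}, the coefficient of $y^{1-s}$ in the
cusp is
\[
\varphi(s)-\frac{E(z_0,s)^2}{(1-2s)S(s)}
=\varphi(s)\left\{1-\frac{S(s)-S(1-s)}{S(s)}\right\}=\varphi_\beta(s).
\]
This proves \eqref{asym}. Next, by (C) and then \eqref{Gfe} and \eqref{Sfe},
\begin{align*}
S(s)\varphi_\beta(s)E^\beta(\cdot,1-s)
&=S(1-s)E(\cdot,s)-E(z_0,s)u_{1-s}\\
&=S(s)E(\cdot,s)-E(z_0,s)u_s,
\end{align*}
which is \eqref{feq}. For nonreal $s$ with $\Re s>\half$, the difference of two
solutions of the stated form is square integrable, so it lies in
$\Dom\Delta_\beta$. It vanishes because $\lambda\notin\RR$.
\end{proof}

\begin{lem}\label{thr}
We have $\kappa=\half\{\varphi(\half)-\varphi_\beta(\half)\}$.
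\end{lem}

\begin{proof}
By definition $\varphi_\beta(\half)=(-1)^{n(0)}\varphi(\half)$, so both sides vanish
if $n(0)$ is even. Otherwise $n(0)=-\kappa=\pm1$, and the left side of \eqref{Sfe}
has order $n(0)$ at $s=\half$. Then $E(z_0,s)$ has order $k=(1-\kappa)/2$ there,
and $E(z_0,s)=\varphi(s)E(z_0,1-s)$ gives $\varphi(\half)=(-1)^k=\kappa$. Hence
$\varphi_\beta(\half)=-\kappa$.
\end{proof}

\begin{remark}\label{rem}
If $E(z_0,\half)\ne0$, then $S$ has a pole at $\half$ by \eqref{Sfe}. By the proof
of Proposition \ref{mult}, the pole is double if $p_A\ne0$ and simple otherwise.
Since $(f,u)=\xi_0f(z_0)$ for $f\in V_A$, it follows that $\kappa=0$ if some
eigenfunction with eigenvalue $\frac14$ is nonzero at $z_0$, and $\kappa=1$ if
there is none.
\end{remark}

\section{The trace formula for surfaces with one cusp}

Both $\varphi$ and $\varphi_\beta=\varphi\theta$ have modulus one on the critical
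line, and both are inverted by $s\mapsto1-s$. Hence
\[
\omega(\rho)=\frac{\varphi'}{\varphi}(\half+\i\rho),\qquad
\omega_\beta(\rho)=\frac{\varphi_\beta'}{\varphi_\beta}(\half+\i\rho)
\]
are real, even and continuous on $\RR$, and
$\omega_\beta-\omega=(\theta'/\theta)(\half+\i\rho)$. Corollary \ref{weyl} controls
only the combination $N_\beta-\frac1{4\pi}\int\omega_\beta$. To separate its two
terms we need a one-sided bound.

\begin{lem}\label{phase}
The functions $\omega$ and $\omega_\beta$ are bounded above on $\RR$.
\end{lem}

\begin{proof}
Fix $\rho>0$. In this proof only, let $s=\half+\epsilon+\i\rho$ with $\epsilon>0$
small, so that $\lambda=s(1-s)$ has imaginary part $-2\epsilon\rho$. Let
$E_0(y)=y^s+\varphi_\beta(s)y^{1-s}$. Choose a smooth function $\chi(y)$ on the
cusp which vanishes for $y\le Y$ and equals $1$ for $y\ge Y+1$. By Theorem
\ref{thm2},
\[
f=E^\beta(\cdot,s)-\chi E_0\in\Dom\Delta_\beta .
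\]
On $y\ge Y$ the zeroth Fourier coefficient of $f$ is $b=(1-\chi)E_0$. The function
$(\Delta_\beta+\lambda)f$ equals $y^2b''+\lambda b$ there and vanishes elsewhere, so
\[
((\Delta_\beta+\lambda)f,f)=\int_Y^\infty(b''\,\bar b+\lambda|b|^2y^{-2})\,dy .
\]
Integrate by parts and take imaginary parts. As $(\Delta_\beta f,f)$ is real,
\[
\Im\big(E_0'(Y)\overline{E_0(Y)}\big)
=2\epsilon\rho\left\{\|f\|^2-\int_Y^\infty|b|^2y^{-2}\,dy\right\}\ge0,
\]
by Bessel's inequality. With $w=\varphi_\beta(s)Y^{1-2s}$, the left side equals
$Y^{2\epsilon}\{\rho(1-|w|^2)-2\epsilon\Im w\}$. Therefore
\[
\frac{1-|w|^2}{2\epsilon}\ge-\frac{|w|}\rho .
\]
At $\epsilon=0$ we have $|w|=1$ and
$\partial_\epsilon\log|w|=\omega_\beta(\rho)-2\log Y$. Letting $\epsilon\to0$ gives
$\omega_\beta(\rho)\le2\log Y+1/\rho$. This suffices, since $\omega_\beta$ is even
and continuous. The same argument applies to $E$, $\Delta$ and $\omega$.
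\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{phase}, $|\omega_\beta|\le-\omega_\beta+O(1)$. Hence, by Corollary
\ref{weyl} and (D),
\begin{align*}
N_\beta(T)+\frac1{4\pi}\int_{-T}^T|\omega_\beta|\,d\rho
&\le N_\beta(T)-\frac1{4\pi}\int_{-T}^T\omega_\beta\,d\rho+O(T)\\
&=N(T)-\frac1{4\pi}\int_{-T}^T\omega\,d\rho+O(T)\ll T^2 .
\end{align*}
The same bound holds for $N$ and $\omega$. Since
$h(\rho)\ll(1+|\Re\rho|)^{-2-\delta}$, summation over dyadic intervals shows that
the two spectral sums and the integrals $\int h\omega_\beta$ and $\int h\omega$
converge absolutely. Now let $T\to\infty$ in Proposition \ref{trunc} and apply
Proposition \ref{geom}. The second expression for $\kappa$ is Lemma \ref{thr}.
\end{proof}

\end{document}
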